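\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumitem,hyperref}

\def\N{\mathbb N}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\P{\mathcal P}
\def\X{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Flat Wall Theorem for matching minors in general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure theory of matching minors in bipartite graphs rests on directed graphs. General graphs correspond to bidirected graphs, where Menger's Theorem fails.
We prove a Flat Wall Theorem for matching minors in all graphs. A graph with a large conformal wall has a large complete graph as a matching minor unless, after the deletion of boundedly many vertices, a large subwall is flat or a barrier makes the graph bipartite around a large subwall.
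In particular, excluding $K_{t,t}$ as a matching minor yields a flat wall, possibly after shrinking the components of a barrier.
\end{abstract}

\maketitle

\section{Introduction}

The Flat Wall Theorem of Robertson and Seymour~\cite{RS} is the step in graph minor theory at which planarity enters. It says that if a graph contains a very large wall but no large clique minor, then after the deletion of boundedly many vertices there is a large subwall over which no two disjoint paths can cross. Both the structure theorem for excluded minors and the algorithm for the disjoint paths problem are built on it.

The containment relation suited to perfect matchings is that of a \emph{matching minor}. A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ has a perfect matching. A matching minor of $G$ is obtained from a conformal subgraph by repeatedly contracting both edges at a vertex of degree two. Following Norine~\cite{Norine}, a counterpart of graph minor theory is being developed for this relation. For bipartite graphs, Hatzel, Rabinovich and Wiederrecht~\cite{HRW} proved a grid theorem, and Giannopoulou and Wiederrecht~\cite{GWflat} proved a Flat Wall Theorem; see also~\cite{GKW,GWtwo}.

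These results use the correspondence between bipartite graphs with a perfect matching and directed graphs. For general graphs one obtains bidirected graphs instead, and Wiederrecht~\cite{Wiederrecht} proposed to extend the theory along this route. The first tool one needs is already missing, however. Bowler, Ghorbani, Gut, Jacobs and Reich showed that Menger's Theorem does not hold in bidirected graphs even approximately. In the language of matchings:

\begin{theorem}[{\cite[Theorem~3.1]{BGGJR}}]\label{thm:fail}
For every $k\in\N$ there are a graph, a matching $M$ and disjoint sets $X,Y$ of uncovered vertices such that any two $M$-alternating $X$--$Y$ paths meet, but no $k$ vertices meet all of them.
\end{theorem}

They recovered Menger's Theorem for `clean' sets, from which no path returns to where it came from. Such returning paths are exactly what distinguishes the surroundings of a wall in a general graph from those in a bipartite graph, so we cannot assume them away.

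In this paper we prove a Flat Wall Theorem for matching minors with no assumption on the graph. The precise definitions are in Section~\ref{sec:prelim}. Our walls are conformal bipartite subgraphs, whose vertices we colour black and white; the vertices from which a wall is built by subdivision are its \emph{nails}. A wall is \emph{$(d,b)$-flat} if, away from a margin of width $d$, no alternating path jumps further than distance $d$ and no two disjoint paths cross in such a way that the remaining vertices can be matched. This matching may use edges leading into the margin, with a surplus of at most $b$ for either colour.

\begin{theorem}\label{thm:main}
For all $t,b\in\N$ there are $a,d\in\N$ such that for every even $r\ge 2$ there is $n\in\N$ with the following property. Let $G$ be a graph with a perfect matching $M$, and let $W$ be a wall of order $n$ in $(G,M)$. Then at least one of the following is true, where $Z$ is a set of at most $a$ vertices that $M$ matches among themselves:
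\begin{enumerate}[label=(\arabic*)]
\item\label{out:clique} The complete graph $K_{2t}$ is a matching minor of $G$.
\item\label{out:flat} Some subwall of $W$ of order $r+2d$ avoids $Z$ and is $(d,b)$-flat in $G-Z$.
\item\label{out:barrier} Some subwall of $W$ of order $r$ avoids $Z$, and a barrier of $G-Z$ contains all its white nails or all its black nails.
\end{enumerate}
\end{theorem}

As in the theorem of Robertson and Seymour, the number of deleted vertices does not depend on $r$. Outcome~\ref{out:clique} provides every graph on $2t$ vertices as a matching minor. An outcome such as~\ref{out:barrier} is unavoidable, since matching minors of bipartite graphs are bipartite. It leads back to the bipartite theory. For a maximal barrier $A$ of $G$, let $G\langle A\rangle$ be the bipartite graph obtained by deleting the edges inside $A$ and contracting each component of $G-A$ to a vertex. The subwall in~\ref{out:barrier} survives in such a graph, and we obtain:

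\begin{corollary}\label{cor:main}
For all $t,b\in\N$ there are $a,d\in\N$ such that for every even $r\ge2$ there is $n\in\N$ with the following property. Let $W$ be a wall of order $n$ in $(G,M)$, and suppose that $K_{t,t}$ is not a matching minor of $G$. Then there is a set $Z$ as above such that, for $G'=G$ or for $G'=(G-Z)\langle A\rangle$ with $A$ a maximal barrier of $G-Z$, some subwall of $W$ of order $r+2d$ becomes a $(d,b)$-flat wall of $G'$ after the deletion of at most $a$ vertices that are matched among themselves.
\end{corollary}

For bipartite graphs, the absence of a cross can be turned into a planar drawing by means of the structure of Pfaffian braces~\cite{GWtwo}. We do not obtain a drawing in general. Flat walls are nevertheless planar in an exact algebraic sense: for $b\ge 4r$, the weighted numbers of matchings inside a flat wall agree, for all boundary conditions, with those of a plane graph (Proposition~\ref{prop:planar}). Like the classical theorem, ours starts from a given wall. We do not address when such a wall exists, and we do not prove an irrelevant vertex theorem.

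The overall strategy, in which many long jumps or many local crosses give a clique, is that of~\cite{RS} and of Kawarabayashi, Thomas and Wollan~\cite{KTW}; it is also used in~\cite{GKKK,GWflat}. The alternative between~\ref{out:clique} and~\ref{out:barrier} is modelled on the theory of odd minors~\cite{GGRSV}. Three further ingredients are needed. First, we circumvent Theorem~\ref{thm:fail} by asking only for disjoint paths whose complement can be matched; Menger's Theorem for these follows from the theory of path-matchings~\cite{CG,FS}. Secondly, such paths may have the wrong parities and leave vertices of the wall unmatched. We show how to move these vertices across the paths of a minor, so that a single integer, the \emph{charge}, is the only obstruction. Thirdly, we show that unless~\ref{out:barrier} holds, the charge can be corrected by paths which stay outside a large subwall.

\textbf{Structure of the paper:}
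Section~\ref{sec:prelim} introduces walls and flatness. We derive the version of Menger's Theorem that we need in Section~\ref{sec:menger} and construct minors inside walls in Section~\ref{sec:routing}. Section~\ref{sec:flips} deals with barriers, and Section~\ref{sec:ears} with jumps and crosses. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~\ref{sec:proof}, and the algebraic planarity of flat walls in Section~\ref{sec:planar}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite. For standard facts about matchings we refer to~\cite{LP}.

\subsection{Matchings and Bidirected Graphs}

Let $M$ be a perfect matching of $G$. Contracting the edges of $M$, and recording by a sign at which end of such an edge each other edge was attached, gives a bidirected graph. Its paths correspond to the \emph{alternating} paths of $G$, whose edges lie alternately in and outside $M$. Since we shall change the matching frequently, we work with $G$ throughout. A set of vertices or a subgraph is \emph{closed} if $M$ matches its vertices among themselves. To \emph{switch} along an alternating path is to take the symmetric difference of the matching with its edge set.

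\begin{lemma}\label{lem:even}
If $H-u$ and $H-v$ have perfect matchings, then $H$ contains a $u$--$v$ path $P$ of even length such that $H-V(P)$ has a perfect matching.
\end{lemma}
\begin{proof}
Take the component of $u$ in the union of the two matchings.
\end{proof}

A \emph{barrier} of $G$ is a set $A$ such that $G-A$ has exactly $|A|$ odd components. Every perfect matching contains exactly one edge from each of these components to $A$. In particular, $G-u-v$ has no perfect matching for distinct $u,v\in A$. If $A$ is a maximal barrier, then every component $K$ of $G-A$ is \emph{factor-critical}: $K-v$ has a perfect matching for every $v\in V(K)$.

A \emph{bisubdivision} of a graph is obtained by replacing its edges with paths of odd length. A \emph{pattern} is a graph with a perfect matching in which all degrees are $2$ or $3$. A \emph{model} of a pattern $J$ in $G$ is a conformal subgraph that is a bisubdivision of $J$. Repeatedly split a vertex of degree at least $4$ into two vertices of degree at least $3$ that are joined by a path of length two. For $t\ge2$ this turns $K_{2t}$ into a pattern and $K_{t,t}$ into a bipartite pattern, and a model of the pattern gives the original graph as a matching minor.

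\subsection{Walls}

Let $n$ be even. We call the vertices $(x,y)$ of the $n\times n$ grid \emph{sites}, and we measure their distance in the maximum norm. Direct row $y$ to the right if $y$ is odd and to the left otherwise. Direct column $x$ upwards if $x$ is even and downwards otherwise. Rows and columns are \emph{lines}. Now replace each site $v$ with an edge $v^-v^+$ and each arc from $u$ to $v$ with the edge $u^+v^-$. The result is the \emph{elementary wall} of order $n$, and a \emph{wall} $W$ of order $n$ is a bisubdivision of it. We use the words arc, row and column also for the corresponding paths of $W$.

The vertices $v^-$ and $v^+$ are the \emph{nails} at $v$. The wall is bipartite. We call the class of the nails $v^-$ \emph{white} and the other class \emph{black}. We write $\chi=1$ on black and $\chi=-1$ on white vertices, and we extend $\chi$ to sets by summation. The edges $v^-v^+$ induce a perfect matching of $W$. If $W\subseteq G$ and this matching is contained in $M$, then $W$ is a wall \emph{in $(G,M)$}. Every conformal wall has this property for some $M$. A \emph{directed path} in $W$ traverses edges of $M$ from white to black and all other edges from black to white.

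A \emph{subwall} is the part of $W$ on a rectangle of sites whose least coordinates are odd and whose greatest coordinates are even. Its boundary is a directed cycle, so it is strongly connected. The \emph{zone} $\overline Q$ of a subwall $Q$ consists of $Q$ and the inner vertices of the arcs of $W$ with exactly one end in $Q$. The outer ends of these arcs are the \emph{pegs} of $Q$. They have a natural cyclic order. Outgoing arcs have white pegs and incoming arcs have black pegs.

The vertices between $v^-$ and $v^+$, these included, have \emph{site} $v$. An inner vertex of the arc from $u$ to $v$ has site $v$ if it is white and site $u$ if it is black. Hence, if a white vertex $w$ has its site in $Q$, then a directed path in $\overline Q$ leads from $w$ to any white peg of $Q$. The same holds for black vertices, against the direction of the arcs. We call this path an \emph{extension} of $w$. It has even length, and its vertices other than the peg form a closed set.

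If $\ell$ is even and $h\ge3$, then a wall of order $h\ell$ is \emph{tiled} by $h\times h$ subwalls of order $\ell$, its \emph{cells}. A vertex \emph{lies in} the cell that contains its site. A \emph{$k$-block} is a subwall made up of $k\times k$ cells. A cell is \emph{outer} if it meets the boundary of the wall and \emph{inner} otherwise. Two cells \emph{touch} if they are equal or neighbours, possibly diagonally. A set of cells is \emph{scattered} if no two distinct members touch.

A \emph{$W$-ear} is a nontrivial alternating path that has both ends in $W$, but no other vertex and no edge in $W$. Its length is odd. If $W$ is tiled, an ear is \emph{long} if its ends lie in cells that do not touch.

\subsection{Flat Walls}

Let $r,d\ge2$ be even, and let $W$ be a wall of order $r+2d$ in $(G,M)$. Its \emph{core} is its central subwall $Q$ of order $r$. Its \emph{compass} is obtained from $G$ by deleting $V(W)\setminus\overline Q$ and then restoring the pegs of $Q$, each with only its edge of $W$ to $\overline Q$. Note that the compass contains all of $G-V(W)$.

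A \emph{cross} consists of two disjoint paths $P,P'$ of the compass whose ends are pegs that alternate in the cyclic order, and a matching $N$ of the compass which avoids $P\cup P'$ and covers all its other vertices except possibly some pegs. If $S$ is the set of the four ends and $T$ is the set of pegs covered by $N$, then the \emph{charge} of the cross is $\chi(S)/2+\chi(T)$.

\begin{definition}
The wall $W$ is \emph{$(d,b)$-flat} in $G$ if
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} the ends of every $W$-ear with an end in $\overline Q$ have sites at distance at most $d$, and
\item\label{F2} there is no cross whose charge has absolute value at most $b$.
\end{enumerate}
\end{definition}

Since there are $4r$ pegs, \ref{F2} excludes all crosses if $b\ge4r$.

The next lemma will keep crosses at different places disjoint. A closed set $U$ \emph{drains into} a set $Y$ disjoint from it if every $u\in U$ is the first vertex of an alternating path that starts with an edge of $M$, ends in $Y$ and otherwise lies in $U$. For example, the interior of an ear drains into its ends.

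\begin{lemma}\label{lem:drain}
\begin{enumerate}[label=(\alph*)]
\item\label{drain:a} Suppose that $U,U'\subseteq V(G)\setminus V(W)$ drain into disjoint sets $Y,Y'\subseteq V(W)$. If $U\cap U'\ne\emptyset$, then some $W$-ear with interior in $U\cup U'$ joins $Y$ to $Y'$.
\item\label{drain:b} The matching $N$ of a cross can be changed, without changing the charge, so that the following holds. There is a set $U\subseteq V(G)\setminus V(W)$ which drains into $\overline Q$ such that $N$ agrees with $M$ on all vertices outside $U\cup V(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{drain:a}, take a draining path from a vertex of $U\cap U'$ to $Y$, and let $u$ be its last vertex in $U'$. As $U'$ is closed, the edge after $u$ is not in $M$. So the rest of this path and a draining path from $u$ to $Y'$ form an ear.

For~\ref{drain:b}, let $H$ be the subgraph of the compass formed by the edges in $P\cup P'\cup N\cup M$. Let $U$ be the set of vertices outside $W$ that are joined to $\overline Q$ in $H$. The other vertices outside $W$ are matched among themselves by both $N$ and $M$, and on them we replace $N$ with $M$. Every edge of $H$ lies in a matching of $H$ that covers $U$: take $M$, or $N$ together with every second edge of $P$ and $P'$.

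Suppose that $u\in U$ has no draining path. Add to $H[U]-u$ a vertex $y$ adjacent to all vertices with an $H$-neighbour in $\overline Q$. The resulting graph has even order and no perfect matching. So by Tutte's Theorem, deleting some set $X$ from it leaves at least $|X|+2$ odd components. We have $y\notin X$, because $H[U]$ has a perfect matching. At least $|X|+1$ of these components do not contain $y$, and all their $H$-neighbours lie in $X\cup\{u\}$. Every matching of $H$ covering $U$ therefore matches $X\cup\{u\}$ into these components. Thus no edge of $H$ leaves their union with $X\cup\{u\}$, which contradicts the definition of $U$.
\end{proof}

\section{Menger's Theorem for conformal paths}\label{sec:menger}

In this section we show that the failure in Theorem~\ref{thm:fail} disappears if the paths we find need not alternate, as long as the remaining vertices can be matched. Such systems of paths were introduced by Cunningham and Geelen~\cite{CG}. We use their criterion in the form given by Frank and Szeg\H{o}.

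\begin{theorem}[\cite{FS}]\label{thm:FS}
Let $T_1,T_2$ be disjoint independent sets of $k$ vertices each in a graph $H$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item There are $k$ disjoint $T_1$--$T_2$ paths whose union is conformal.
\item For every set $X$ meeting all $T_1$--$T_2$ paths, at most $|X|-k$ odd components of $H-X$ avoid $T_1\cup T_2$.
\end{enumerate}
\end{theorem}

We need a version for several pairs of sets. It prescribes how many paths start and end in each set, but not how these ends are paired.

\begin{corollary}\label{cor:menger}
Let $M$ be a matching of a graph $H$, and let $A_1,B_1,\dots,A_p,B_p$ partition the set of uncovered vertices. Let $k=k_1+\dots+k_p$, and suppose that for each $i$ no set of fewer than $k$ vertices meets all alternating $A_i$--$B_i$ paths. Then there are $k$ disjoint paths with inner vertices in $V(M)$, of which $k_i$ start in $A_i$ and $k_i$ end in $B_i$ for each $i$, such that the remaining vertices of $V(M)$ induce a graph with a perfect matching.
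\end{corollary}
\begin{proof}
Attach a new neighbour $v'$ to every uncovered vertex $v$, and add $vv'$ to $M$. For each $i$, add $k_i$ terminals adjacent to all $v'$ with $v\in A_i$, which we put into $T_1$, and $k_i$ terminals adjacent to all $v'$ with $v\in B_i$, which we put into $T_2$. If (i) of Theorem~\ref{thm:FS} holds, then each $v'$ is matched to $v$ or lies on a path between a terminal and $v$. This gives the desired paths.

Otherwise some set $X$ violates (ii). For every odd component that avoids the terminals choose an edge of $M$ from it to $X$, and let $X_0$ be the set of vertices of $X$ on no chosen edge. Then $|X_0|<k$. So for some $i$, fewer than $k_i$ of the $2k_i$ terminals added for $i$ lie in $X_0$. By assumption there is then an alternating path $P$ from $T_1$ to $T_2$ that avoids $X_0$; its ends are not in $X$.

The first vertex of $P$ in $X$ is matched into a component without terminals. So $P$ reaches it by an edge outside $M$ and continues into that component. It can leave the component only to another vertex of $X\setminus X_0$, which is matched into a different such component, and $P$ has to continue there. Hence $P$ never reaches $T_2$, a contradiction.
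\end{proof}

\section{Routing in walls}\label{sec:routing}

In this section we show that a drawing can be realised conformally in a wall as soon as the colours balance. For a scattered set $\C$ of cells of a tiled wall $W$, let $W_\C$ be obtained from $W$ by deleting the zones of these cells. Let $\Sigma_\C$ be the square in which $W$ is drawn, with these cells cut out. We regard their pegs as points on the boundary of $\Sigma_\C$.

\begin{lemma}\label{lem:routing}
For every $m\in\N$ there is $\lambda(m)\in\N$ such that the following holds for cells of order at least $\lambda(m)$. Let $S,T$ be disjoint sets of pegs of the cells in $\C$, where no outer cell has more than one peg in $S\cup T$. Let $F$ be a graph drawn without crossings in $\Sigma_\C$ whose set of leaves is $S$ and whose other vertices have degree $2$ or $3$ and are coloured black or white arbitrarily. Suppose that $|\C|+|V(F)|+|T|\le m$ and
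\begin{equation}\label{eq:balance}
\chi(T)+\sum_{v\in V(F)}\chi(v)\Bigl(1-\frac{\deg v}{2}\Bigr)=0 .
\end{equation}
Then $W_\C-T$ has a conformal subgraph which is a subdivision of $F$ with the same leaves. In it, the other vertices of $F$ are nails of the prescribed colours in distinct columns.
\end{lemma}
\begin{proof}
We first direct the half-edges of $F$. At a white vertex direct one of them outwards and any others inwards; at a black vertex do the opposite. If both halves of an edge point to its middle, subdivide it by a white \emph{junction}. If both point away from it, subdivide it by a black junction. Half the difference of indegree and outdegree is $\chi(v)(1-\deg(v)/2)$ at a vertex $v$ of $F$ and $-\chi(v)$ at a junction $v$. These numbers sum to zero. So by~\eqref{eq:balance}, the junctions and the pegs in $T$ together comprise equally many white and black vertices. Pair them up, and join each pair by a simple \emph{dashed} curve in $\Sigma_\C$, directed from white to black. Dashed curves may cross the other curves, at finitely many distinct points.

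Next we place all curves on lines of the wall. Let $\ell$ be the order of the cells. Enlarge each cell in $\C$ by between $\ell/4$ and $\ell/3$ on every side that is not on the boundary of $W$. Continue the pegs in $S\cup T$ through this margin by disjoint directed paths which run straight out, then sideways, and then straight out again, keeping their cyclic order. Around an inner cell all sideways steps go anticlockwise, so that paths from different sides do not meet. For any $\mu$, if $\ell$ is large enough, we can arrange that distinct parallel lines which carry a side of $W$, a side of an enlarged cell or the last segment of such a path are at least $\mu$ apart.

Up to the order of these lines there are only finitely many instances for a given $m$. For each of them fix a drawing of all curves with horizontal and vertical segments, in which distinct maximal segments lie on distinct lines and no two vertices of $F$ other than leaves lie on the same vertical line. Where three curves meet, we let one incoming and one outgoing curve form a straight segment. If $\mu$ is large enough, we can choose for these segments lines of the wall which have the required directions and are at least $20$ apart. We represent each vertex and each junction by the nail of its colour at its site. Every curve is now a directed path.

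The paths that are not dashed form a subdivision of $F$. Each dashed path starts and ends with an edge of $M$, and we match its inner vertices by its other edges. We match all unused vertices by $M$. This is a perfect matching of the complement, except at the sites where a dashed path crosses another path. It remains to repair these crossings.

By the symmetry of the grid we may assume that the dashed path runs to the right along row $y$ and crosses a path on column $x$, where $x$ and $y$ are odd. Let $X$ be the subwall on $[x-2,x-1]\times[y-2,y+3]$, and let $u=(x-2,y)^-$. The dashed path matches $u$ to the left and $(x,y)^+$ to the right; we discard its part in between. For every black vertex $z$ of $X$, switching along a directed $u$--$z$ path shows that $X-u-z$ has a perfect matching. By Lemma~\ref{lem:even}, the nails $(x-1,y\pm2)^+$ are thus joined by an even path $P$ that is conformal in $X-u$. Replace the part of the crossed path between the nails $(x,y\pm2)^-$ by $P$ and the two arcs from its ends to these nails. The vertices of column $x$ that this sets free form a path with black ends. Deleting $(x,y)^+$ from it leaves two paths of even order, which we match. If the crossed path was dashed as well, we match its new segment in the same way as the old one, which is possible since both have even length.
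\end{proof}

We now include the rest of the graph. A \emph{system} on $\C$ consists of a set $\P$ of disjoint nontrivial paths, which meet $W_\C$ precisely in their ends, and a matching $N$ disjoint from them which covers all other vertices of $G-V(W_\C)$. We require that the set $S$ of ends and the set $T$ of vertices of $W_\C$ covered by $N$ consist of pegs, at most one for each outer cell. The \emph{charge} of the system is
\[
q=\chi(S)/2+\chi(T).
\]
A path in $\P$ is \emph{twisted} if its length is odd and its ends have the same colour, or if its length is even and its ends have different colours. To \emph{dissolve} a path is to remove it from $\P$ and to add every second edge of it to $N$, starting with either its first or its second edge.

\begin{lemma}\label{lem:charge}
The charge of a system has the same parity as the number of its twisted paths. If $G$ is bipartite, then both are zero. Dissolving an untwisted path does not change the charge, and dissolving a twisted path changes it by $1$ or by $-1$, at our choice.
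\end{lemma}
\begin{proof}
A path with ends $u,v$ is twisted if and only if the number of its inner vertices plus $(\chi(u)+\chi(v))/2$ is odd. Since $G-V(W_\C)$ is closed, it has even order, so $|T|$ has the parity of the total number of inner vertices. This gives the first claim. If $G$ is bipartite, extend $\chi$ to a bipartition of $G$. Its sum over $G-V(W_\C)$ is both $0$ and $-q$. Finally, dissolving changes the charge by $\pm(\chi(u)+\chi(v))/2$ if the length is odd and by $\pm(\chi(u)-\chi(v))/2$ if it is even.
\end{proof}

Let $J$ be a pattern whose vertices are coloured black and white. A \emph{layout} of $J$ on a system is a graph $F$ drawn as in Lemma~\ref{lem:routing}, with vertex set $V(J)\cup S$, such that
\begin{itemize}
\item $F\cup\bigcup\P$ is a subdivision of $J$, and
\item an edge of $J$ runs through an odd number of twisted paths if and only if its ends have the same colour.
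\end{itemize}
A model of $J$ is \emph{anchored} if the vertices of $J$ are nails of the prescribed colours in distinct columns, and all edges of the model at these nails belong to the wall. Bipartite patterns are always coloured properly.

\begin{corollary}\label{cor:layout}
Suppose that $J$ has a layout on a system of charge $q$, and that the cells are as large as Lemma~\ref{lem:routing} requires. Then $G$ contains an anchored model of $J$ if
\begin{enumerate}[label=(\alph*)]
\item\label{lay:a} $J$ is properly coloured and $q=0$, or
\item\label{lay:b} all vertices of $J$ are black and $q=|E(J)|-|V(J)|$.
\end{enumerate}
\end{corollary}
\begin{proof}
The left-hand side of~\eqref{eq:balance} equals $q+\sum_{v\in V(J)}\chi(v)(1-\deg(v)/2)$, which is zero in both cases. Add $\P$ to the subgraph given by Lemma~\ref{lem:routing}, and add $N$ to the matching of its complement. By the condition on twisted paths, every edge of $J$ becomes a path of odd length.
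\end{proof}

\section{Flips and barriers}\label{sec:flips}

To correct the charge we need ears whose ends have the same colour. In this section we find many of them or else a barrier.

For a set $\Gamma$ of vertices, a \emph{$\Gamma$-flip} is an alternating path with both ends in $\Gamma$ whose first and last edges are in $M$. There are $s$ disjoint $\Gamma$-flips if and only if deleting some $2s$ vertices of $\Gamma$ leaves a graph with a perfect matching. So their existence does not depend on $M$, and no flip has both ends in a barrier.

\begin{lemma}\label{lem:flipbarrier}
If there are no $s$ disjoint $\Gamma$-flips, then there is a closed set $Z$ of at most $4s$ vertices such that $\Gamma\setminus Z$ lies in a barrier of $G-Z$.
\end{lemma}
\begin{proof}
The edges of $M$ inside $\Gamma$ are flips, and every augmenting path for the restriction of $M$ to $G-\Gamma$ extends to a flip. So every matching of $G-\Gamma$ misses at least $|\Gamma|-2s$ vertices. By the Tutte--Berge formula there is a set $A\supseteq\Gamma$ such that $G-A$ has at least $|A|-2s$ odd components. Choose one edge of $M$ from each of them to $A$. Let $Z$ consist of the at most $2s$ vertices of $A$ on no chosen edge and their partners in $M$. In $G-Z$, exactly one edge of $M$ leaves what remains of each of these components, so each of them contains an odd component of $G-Z-A$. Hence $A\setminus Z$ is a barrier of $G-Z$.
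\end{proof}

Flips may wander through the whole wall. The next lemma confines them. A \emph{territory} is a closed subgraph $T$ with a \emph{root} such that every vertex of $T$ lies on an alternating path in $T$ that starts at the root with an edge of $M$.

\begin{lemma}\label{lem:territory}
Let $\Gamma$ be the set of roots of some disjoint territories. If there are $s$ disjoint $\Gamma$-flips, then there are $s$ disjoint $\Gamma$-flips that together meet only $2s$ territories.
\end{lemma}
\begin{proof}
Choose the flips with as few edges outside the territories as possible. Suppose that they meet a territory $T$ whose root is not one of their ends. Follow an alternating path in $T$ from the root, starting with an edge of $M$, to its first vertex $x$ on one of the flips. Since flips are closed, this path is trivial or reaches $x$ by an edge outside $M$. So we can continue it along the flip, starting with the edge of $M$ at $x$. This gives a new flip. The discarded part of the old one joins $T$ to another territory and therefore contains an edge outside the territories, a contradiction.
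\end{proof}

Barriers spread through a wall:

\begin{lemma}\label{lem:spread}
Let $W$ be a wall in $(G,M)$, and let $G_0$ be a closed induced subgraph of $G$ containing a subwall $U$. Let $Z$ be a closed set of at most $z$ vertices, and let $A$ be a barrier of $G_0-Z$. Call a site of $U$ \emph{central} if it has distance at least $2z+4$ from the boundary of $U$. Suppose that $z+2$ columns of $W$ each contain a directed path in $G_0$, possibly trivial, from a white vertex of $A\cup Z$ to a central site. Then $A$ contains every white nail $w$ at a central site whose row and column avoid $Z$.
\end{lemma}
\begin{proof}
We claim that for every vertex $v\ne w$ there is a directed path from a white vertex of $A$ to $w$ in $G_0-Y$, where $Y=Z\cup\{v\}$. Group the rows of $U$ into consecutive pairs, and likewise the columns. At most $z+1$ pairs of each kind meet $Y$. The other pairs form a subdivided grid $D$ with alternating directions, which is strongly connected. Every central site has such a pair on each of its four sides. So its row and its column meet $D$ both before and after it. One of the given columns avoids $Y$ and leads from $A$ to $D$. The parts of the row and the column of $w$ that precede $w$ are disjoint, so one of them avoids $Y$ and leads from $D$ to $w$. This proves the claim.

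An alternating path that starts in $A$ with an edge of $M$ meets only $A$ and odd components, and it enters each of these components by its unique edge of $M$ to $A$. So if $w\notin A$, then all such paths to $w$ contain the vertex of $A$ that is matched into the component of $w$. This contradicts the claim.
\end{proof}

The same statement holds with the colours exchanged and all directions reversed.

We shall apply the main lemma of this section also to walls in which crossings are available. To obtain an \emph{elementary crossed wall} from an elementary wall, subdivide every horizontal arc twice. Then add a \emph{bypass} for each site with two horizontal arcs: an edge from the black subdivision vertex on its incoming arc to the white subdivision vertex on its outgoing arc. This graph is a bipartite pattern. A \emph{crossed wall} is a bisubdivision of it, with the matching of the wall extended to the interiors of the bypasses. A subwall of a crossed wall includes the bypasses that have both ends in it.

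\begin{lemma}\label{lem:dichotomy}
Let $s\in\N$ and $s_0=12s+1$. For every even $n'$ there are an even $n$ and $4s_0+3$ sites of the $n\times n$ grid in distinct columns, called \emph{gates}, such that the following holds for every wall or crossed wall $W$ of order $n$ in $(G,M)$. If the white nails and the black nails at the gates each admit $s_0$ disjoint flips, then $W$ has a subwall $W^*$ of order $n'$ such that for all $k\le s$:
\begin{enumerate}[label=(\alph*)]
\item\label{dich:a} Any $4k+2$ nails of $W^*$ of one colour in distinct columns admit $k$ disjoint flips.
\item\label{dich:b} If $R$ is a subwall of $W^*$, then among any $4k+2$ nails of $R$ of one colour that are ends of arcs of $W$ above $R$, there are $2k$ which are the ends of $k$ disjoint $R$-ears.
\end{enumerate}
Otherwise there are a closed set $Z$ of at most $4s_0$ vertices and a subwall of order $n'$ avoiding $Z$ such that a barrier of $G-Z$ contains all nails of one colour of this subwall.
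\end{lemma}
\begin{proof}
Divide a sufficiently large wall into $4s_0+3$ subwalls of equal width and full height, the \emph{strips}. Choose one gate near the centre of the upper half of each strip, all in distinct rows.

Suppose that the white nails at the gates, say, do not admit $s_0$ disjoint flips. Take $Z$ and a barrier from Lemma~\ref{lem:flipbarrier}. By Lemma~\ref{lem:spread} with $U=W$, any subwall of order $n'$ on central sites whose rows and columns avoid $Z$ is as required.

Now suppose that both families of flips exist. The strips together with the interiors of their outgoing arcs are disjoint territories rooted at the white nails of the gates. With incoming instead of outgoing arcs, they are territories rooted at the black nails. So by Lemma~\ref{lem:territory} we may assume that both families avoid some strip. Choose $W^*$ in the lower half of this strip, far from the boundary of $W$.

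By symmetry it suffices to prove~\ref{dich:a} for white nails and~\ref{dich:b} for black nails. For~\ref{dich:a}, let $\Gamma$ be the given set, $G_0=G$ and $U=W$. For~\ref{dich:b}, the given nails lie on upward columns. Let $\Gamma$ be the set of white vertices that follow them on these columns, let $G_0=G-V(R)$, and let $U$ be the upper half of $W$. In both cases it is enough to find $k$ disjoint $\Gamma$-flips in $G_0$.

If there are none, then Lemma~\ref{lem:flipbarrier} gives a closed set $Z$ of at most $4k$ vertices and a barrier $A\supseteq\Gamma\setminus Z$ of $G_0-Z$. The $s_0$ flips between white nails at the gates lie in $G_0$. At most $4k$ of them meet $Z$, and at most $8k$ have an end whose row or column meets $Z$. Any remaining one has both ends in $A$ by Lemma~\ref{lem:spread}, which is impossible.
\end{proof}

\begin{definition}
A tiled wall $R$ in $(G,M)$ is \emph{$k$-flexible} if $G$ is bipartite, or if there are $k$ disjoint $R$-ears with black ends and $k$ disjoint $R$-ears with white ends such that the $4k$ ends are nails on the boundary of $R$ and lie in a scattered set of $4k$ cells.
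\end{definition}

The two families of ears may meet each other. By~\ref{dich:b}, every tiled subwall of $W^*$ with at least $16k+8$ cells on each side has such ears for $k\le s$: choose the nails in every second cell along its top.

\section{Long ears and crosses}\label{sec:ears}

Throughout this section $J$ is a bipartite pattern with $e$ edges. Our aim is the following statement.

\begin{proposition}\label{prop:flat}
For all $J$ and $b$ there are $a,d_0,h,h_0\in\N$ with $h\ge40$ such that for all even $d\ge d_0$ and $r\ge 2$ there is an even $\ell\ge r$ with the following property. Let $W$ be a wall in $(G,M)$ tiled by $h_0\times h_0$ cells of order $\ell$, in which every $k$-block with $k\ge h$ is $\lfloor h/20\rfloor$-flexible. Then $G$ contains an anchored model of $J$, or there is a closed set $Z$ of at most $a$ vertices such that some subwall of order $r+2d$ avoids $Z$ and is $(d,b)$-flat in $G-Z$.
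\end{proposition}

We begin with the long ears. Let $R$ be a tiled wall. A set of cells of $R$ and vertices of $G-V(R)$ \emph{blocks} an $R$-ear if it contains one of its inner vertices or the cell of one of its ends.

\begin{lemma}\label{lem:jumps}
There are $c\in\N$ and an even $\ell_0$, depending only on $J$, such that the following holds. Let $R$ be a $16e$-flexible wall with cells of order at least $\ell_0$ in which no model of $J$ is anchored. Let $\A,\B$ be disjoint sets of cells such that $\A\cup\B$ is scattered and all cells in $\A$ are inner. Then some set of size at most $c$ blocks all $R$-ears from $\A$ to $\B$.
\end{lemma}
\begin{proof}
It suffices to block the ears whose end in $\A$ has a given colour $\alpha$ and whose end in $\B$ has a given colour $\beta$. Suppose that there is such an ear. If $\alpha=\beta$, then $G$ is not bipartite. In this case take $16e$ disjoint ears with ends of the other colour from the definition of flexibility, and let $\A'$ and $\B'$ be the sets of cells of their first and last vertices. Move the boundedly many cells of $\A\cup\B$ that touch a cell of $\A'\cup\B'$ into the blocking set. If $\alpha\ne\beta$, we do not need $\A'$ and $\B'$.

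Delete the edges of $R$. In each cell of $\A\cup\B\cup\A'\cup\B'$ identify the vertices of the relevant colour, and delete all other vertices of $R$. If fewer than $16e$ vertices of this graph meet all alternating $\A$--$\B$ paths, then we are done. Otherwise apply Corollary~\ref{cor:menger} to the pair $(\A,\B)$ and, if present, the pair $(\A',\B')$, with $k_i=8e$. Regard the resulting paths as paths in $G$, and add extensions at their ends. Together with $M$ on the rest of the zones, we obtain a system on a scattered set of at most $32e$ cells, with exactly one end at each cell. Half of the ends are black and no peg is covered by the matching, so the charge is zero.

Among the $8e$ paths that start in $\A$, keep $2e$ which are all twisted or all untwisted, and which all end at inner cells or all end at outer cells. By Lemma~\ref{lem:charge}, an even number of the other paths of the system are twisted. So we can dissolve all other paths and keep the charge zero.

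Group the kept paths into pairs, and join the last vertices of each pair by a curve. If they end at outer cells, pair consecutive ones and let the curves follow the boundary of $\Sigma_\C$. Assign one pair to each edge $uv$ of $J$, and join its two first vertices to $u$ and to $v$. The curves at the vertices of $J$ form disjoint stars whose leaves lie at distinct inner cells. They can be drawn one after another without crossings, since no such star separates the surface. Each edge of $J$ runs through zero or two twisted paths, so this is a layout. For large enough $\ell_0$, Corollary~\ref{cor:layout}\ref{lay:a} gives an anchored model, a contradiction.
\end{proof}

A cell in the blocking set may still be joined by ears to all other cells. We get rid of such ears by passing to smaller and smaller blocks.

\begin{lemma}\label{lem:short}
For every sufficiently large $h$ there is $h_0$ such that the following holds. Let $W$ be tiled by $h_0\times h_0$ cells of order at least $\ell_0$. Suppose that every $k$-block with $k\ge h$ is $16e$-flexible and that there is no anchored model of $J$. Then there are an $h$-block $R$, a closed set $Z$ of at most $\sqrt h$ vertices outside $R$ and a set $\X$ of at most $\sqrt h$ cells with the following property. If a cell of $R$ is not in $\X$ and touches no outer cell of $R$, then no long $R$-ear in $G-Z$ has an end in it.
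\end{lemma}
\begin{proof}
First consider any $k$-block with $k\ge h$. Label each of its cells with $A$, with $B$ or not at all, uniformly and independently at random. Among the cells whose neighbours are all unlabelled, let $\A$ consist of the inner cells labelled $A$ and $\B$ of the cells labelled $B$. An inner cell and a cell not touching it land in $\A$ and $\B$, respectively, with probability at least $3^{-18}$. So $O(\log k)$ such labellings cover all these pairs. By Lemma~\ref{lem:jumps}, there is $c'=c'(J)$ such that some set of size at most $c'\log k$ blocks all long ears of the block that have an end in an inner cell.

Let $x=\lceil c'\log h\rceil$, $u=4x^2+1$ and $h_0=h^{u+1}$. We construct blocks $W=R_0\supseteq\dots\supseteq R_u=R$, where $R_j$ is an $h^{u+1-j}$-block. Let $X_j$ be a blocking set for $R_j$ as above. It has size at most $(u+1)x<h^2$, so for $j<u$ we can choose $R_{j+1}$ to contain no cell of $X_j$. Let $Z$ consist of the vertices in $X_0\cup\dots\cup X_u$ and their partners in $M$, and let $\X$ be the set of cells in $X_u$. Both sets have size $O(\log^5h)$, and $|X_u|\le x$.

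Suppose that a long $R$-ear $P$ in $G-Z$ starts in a cell $C\notin\X$ that touches no outer cell of $R$. For $j<u$, let $P_j$ be its initial segment up to its first return to $R_j$. This is an $R_j$-ear. It is long, as otherwise it would end in $R$ and be equal to $P$. So it ends in a cell of $X_j$, which lies in $R_j$ but not in $R_{j+1}$. We obtain $u$ distinct cells outside $R$.

Call a row or column of cells of $W$ \emph{clear} if none of its cells lies in $X_u$ or has a vertex of $X_u$ in its zone. At most $2x$ rows and $2x$ columns are not clear. Hence some $P_j$ ends in a clear row or column. The union $Y$ of the clear rows and columns is closed and strongly connected, and it meets $R$. If $P_j$ ends inside an arc, continue it along this arc to the site of its end. Follow this path to its first vertex in $Y$ after the start. From there continue by an alternating path in $Y$, along or against the direction of the arcs, to the first vertex of $R$. This is an $R$-ear from $C$ to an outer cell of $R$. It is long and not blocked by $X_u$, a contradiction.
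\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Fix a drawing of $J$ in the plane, with $p$ crossings, say. Let $g=c+2(p+e)$ and $d_0=2\ell_0+2$. Choose $h$ large in terms of $J$ and $b$, take $h_0$ from Lemma~\ref{lem:short}, and let $a=\lceil\sqrt h\rceil$. Given $d$ and $r$, let $\ell\ge r+2d$ be a sufficiently large multiple of $\ell_0$. Suppose that there is no anchored model of $J$, and take $R$, $Z$ and $\X$ from Lemma~\ref{lem:short}. As $h$ is large, $R$ has $g$ cells which are the centres of disjoint $5$-blocks containing no outer cell and no cell of $\X$.

We first establish~\ref{F1}. Tile $R$ also by \emph{small} cells of order $\ell_0$; it is flexible for this tiling too. For each of our $g$ cells, choose if possible an $R$-ear in $G-Z$ that starts in it and is long with respect to the small cells. Each chosen ear ends in a large cell that touches its first one. By Lemma~\ref{lem:drain}\ref{drain:a} and Lemma~\ref{lem:short}, the chosen ears are disjoint. The small cells of their ends form a scattered set, so by Lemma~\ref{lem:jumps} there are at most $c$ of these ears.

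In each of $2(p+e)$ cells without such an ear choose a subwall $W_i$ of order $r+2d$, with core $Q_i$. Every $R$-ear in $G-Z$ that starts in $\overline{Q_i}$ has ends at distance less than $2\ell_0$ and therefore ends in $W_i$. It follows that every $W_i$-ear in $G-Z$ that starts in $\overline{Q_i}$ is such an $R$-ear. So each $W_i$ satisfies~\ref{F1} in $G-Z$.

Suppose that none of them satisfies~\ref{F2}. For each $i$ take a cross in $G-Z$ whose charge has absolute value at most $b$, and a set $U_i$ as in Lemma~\ref{lem:drain}\ref{drain:b}. The set $U_i$ avoids $R$, since otherwise the last part of a draining path would be an $R$-ear from $R-V(W_i)$ to $\overline{Q_i}$. By Lemma~\ref{lem:drain}\ref{drain:a} the sets $U_i$ are pairwise disjoint, and they avoid every $R$-ear in $G-Z$ with ends on the boundary of $R$. Continue the two paths of each cross straight along their lines to the pegs of its cell, and switch along the corresponding lines for the pegs covered by its matching. This preserves the charge and the cyclic order. Thus any set of these crosses, with $M$ on all other vertices, forms a system.

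Choose $p+e$ of the crosses such that either all or none of them have a twisted path. Use $p$ of them for the crossings in the drawing of $J$. If an edge of $J$ now runs through an odd number of twisted paths, lead it also through a twisted path of an unused cross, and dissolve the other path of that cross. This gives a layout of $J$. Let $q$ be the charge of its system. By Lemma~\ref{lem:charge}, $q$ is even, $|q|\le(p+e)(b+1)$, and $q=0$ if $G$ is bipartite.

If $q\ne0$, take $|q|/2$ ears from the flexibility of $R$ that avoid $Z$, with white ends if $q>0$ and with black ends otherwise. They exist because $\lfloor h/20\rfloor\ge\sqrt h+|q|$. Add their cells to the system, and switch along these ears and extensions of their ends. The charge is now zero. The numbers of cells and pegs involved are bounded in terms of $J$, $b$ and $r$. So for large $\ell$, Corollary~\ref{cor:layout}\ref{lay:a} gives an anchored model of $J$, a contradiction.
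\end{proof}

\section{Proof of the Flat Wall Theorem}\label{sec:proof}

Proposition~\ref{prop:flat} yields only bipartite minors. To obtain complete graphs we use it to find a crossed wall, and then apply Lemma~\ref{lem:dichotomy} a second time, to this crossed wall.

\begin{lemma}\label{lem:odd}
Let $J$ be a pattern with $v$ vertices and $e$ edges, and let $s=e+v$. There is $n'$ such that if a crossed wall in $(G,M)$ has a subwall $W^*$ of order $n'$ satisfying Lemma~\ref{lem:dichotomy}\ref{dich:b} for $k=s$, then $G$ contains a model of $J$.
\end{lemma}
\begin{proof}
Tile $W^*$ by sufficiently many sufficiently large cells. There are $s$ disjoint $W^*$-ears with black ends and $v/2$ disjoint $W^*$-ears with white ends, all ends lying in distinct outer cells of a scattered set. Restrict $M$ to $G-V(W^*)$, and let $M_1$ and $M_2$ be obtained from it by switching along the first and the second family, respectively. The paths in $M_1\mathbin{\triangle}M_2$ pair up the ends of these ears, so at least $s-v/2\ge e$ of them have two black ends. These have odd length, and their interiors are matched by $M_2$.

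Take $e$ of them, with extensions at their ends, and take $M_2$ on the other vertices of $G-V(W^*)$. Switch along extensions of the $v$ white ends. With $M$ elsewhere, we obtain a system for the underlying wall which has $e$ twisted paths and charge $e-v$.

Colour all vertices of $J$ black, and draw $J$ so that each edge leaves the square through exactly one of these paths. The number of crossings needed is bounded in terms of $J$. For each crossing add an inner cell to the system, keeping the set of cells scattered. As its two paths take a column through its centre and a row which passes this column by a bypass. These paths are disjoint and untwisted, their interiors are closed, and they do not change the charge. We obtain a layout to which Corollary~\ref{cor:layout}\ref{lay:b} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t\ge2$. Let $J_1$ be a pattern obtained from $K_{2t}$ by splitting vertices. Take $s_1$ and $n_1'$ from Lemma~\ref{lem:odd} for $J_1$, and take $n_1$ and the gates from Lemma~\ref{lem:dichotomy} for $s_1$ and $n_1'$. Let $J$ be the elementary crossed wall of order $n_1$.

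Apply Proposition~\ref{prop:flat} to $J$ and $b$ to obtain $a_0,d_0,h,h_0$, and fix any even $d\ge d_0$. Let
\[
s=\max\{\lfloor h/20\rfloor,\ 12s_1+1\}\quad\text{and}\quad a=\max\{a_0,\ 4(12s+1)\}.
\]
These numbers do not depend on $r$. Given $r$, take $\ell$ from Proposition~\ref{prop:flat}, and take $n$ from Lemma~\ref{lem:dichotomy} for $s$ and $n'=h_0\ell$.

Apply Lemma~\ref{lem:dichotomy} to $W$. If it gives a barrier, then~\ref{out:barrier} holds. Otherwise it gives a subwall $W^*$, which we tile by cells of order $\ell$. By Lemma~\ref{lem:dichotomy}\ref{dich:b}, every $k$-block of $W^*$ with $k\ge h$ is $\lfloor h/20\rfloor$-flexible. So by Proposition~\ref{prop:flat} either~\ref{out:flat} holds or $G$ contains a model $W_1$ of $J$ anchored in $W^*$.

In the latter case $W_1$ is a crossed wall in $(G,M')$ for some perfect matching $M'$. The nails of either colour at its $4(12s_1+1)+3$ gates are nails of $W^*$ of that colour in distinct columns. By Lemma~\ref{lem:dichotomy}\ref{dich:a} they admit $12s_1+1$ disjoint flips with respect to $M$, and hence with respect to $M'$. So Lemma~\ref{lem:dichotomy}, applied to $W_1$, gives a subwall as required in Lemma~\ref{lem:odd}. Thus $G$ contains a model of $J_1$, and~\ref{out:clique} holds.
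\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume that $t\ge2$. Let $J$ be a bipartite pattern obtained from $K_{t,t}$ by splitting vertices. Choose $a$ and $d$ large enough both for Proposition~\ref{prop:flat} with this $J$ and for the above proof of Theorem~\ref{thm:main}. In that proof we may take $n'$ as large as we like, using only a subwall of $W^*$ of order $h_0\ell$. So we may assume that the subwall in~\ref{out:barrier} has the order that Proposition~\ref{prop:flat} requires for $J$, $b$, $d$ and $r$.

Outcome~\ref{out:clique} would give $K_{t,t}$, and in outcome~\ref{out:flat} we take $G'=G$. So let $W'$ be a subwall whose white nails, say, lie in a maximal barrier $A$ of $G-Z$, and let $G'=(G-Z)\langle A\rangle$. The matching $M$ induces a perfect matching of $G'$.

Every vertex of $W'$ is reached by a directed path from a white nail. Such a path can enter a component $K$ of $G-Z-A$ only once, by the edge of $M$ from $A$ to $K$, and it leaves $K$ from a black vertex. Hence $W'\cap K$, if not empty, is a tree that contains no white nail and is joined to the rest of $W'$ only at black vertices. Contracting these trees therefore turns $W'$ into a wall of the same order in $G'$. Since $G'$ is bipartite, Proposition~\ref{prop:flat} gives the desired flat wall or an anchored model of $J$ in $G'$.

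It remains to lift such a model to $G$. Consider a component $K$. If its vertex in $G'$ is not in the model, then the matching of the complement extends into $K$, because $K$ is factor-critical. If it has degree two in the model, then we join the ends of these two edges by an even path that is conformal in $K$, using Lemma~\ref{lem:even}. If it has degree three, then it is a nail and the three edges belong to the wall. In this case we use the tree $W'\cap K$, and $M$ on the rest of $K$. This gives a model of $J$ in $G-Z$, and hence in $G$, a contradiction.
\end{proof}

\section{Flat walls and plane graphs}\label{sec:planar}

We finish by showing that the matchings of a flat wall cannot be told apart from those of a plane graph. Give the edges of the compass arbitrary complex weights. For a set $S$ of pegs, let $f(S)$ be the sum, over all matchings of the compass that cover precisely $S$ and the vertices other than pegs, of the product of their edge weights.

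\begin{proposition}\label{prop:planar}
Suppose that a wall of order $r+2d$ is $(d,4r)$-flat. Then there is a plane graph $H$ with complex edge weights, which has the pegs on its outer face in their cyclic order, such that $f(S)$ is the weighted number of perfect matchings of $H-S$ for every set $S$ of pegs.
\end{proposition}
\begin{proof}
By a theorem of Cai and Gorenstein~\cite{CaiG}, such a graph exists if and only if $f$ satisfies the matchgate identities: for all sets $S,S'$ of pegs, with $S\mathbin{\triangle}S'=\{p_1,\dots,p_k\}$ listed in cyclic order,
\[
\sum_{i=1}^k(-1)^i f(S\mathbin{\triangle}\{p_i\})\,f(S'\mathbin{\triangle}\{p_i\})=0 .
\]
We verify them by the superposition argument familiar from graphical condensation~\cite{Kuo}. Consider a pair $(N,N')$ of matchings counted by the $i$th term. The paths in $N\mathbin{\triangle}N'$ pair up $p_1,\dots,p_k$. No two of these paths have alternating ends, as they would form a cross with the edges of $N$ outside them. So the path from $p_i$ ends in some $p_j$ with $j-i$ odd. Switching both matchings along this path gives a pair of the same weight that is counted by the $j$th term. This is an involution which reverses the sign.
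\end{proof}

\end{document}
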